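\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}_{\mathrm{coh}}}
\newcommand{\Perf}{\mathrm{Perf}}
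\newcommand{\RG}{\mathbb{R}\Gamma}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\FM}{FM}

\title{A projective curve with infinitely many Fourier--Mukai partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a connected projective curve over $\mathbb{Q}$ with infinitely many pairwise non-isomorphic Fourier--Mukai partners. It is a non-reduced local complete intersection with trivial dualizing sheaf, supported on two projective lines. Hence finiteness of Fourier--Mukai partners fails for projective schemes already in dimension one.

The curve belongs to a family of thickened cycles of $n$ lines, for which we prove a derived Torelli theorem. The curve records an $n$-tuple in the multiplicative group, whereas its derived category records the image of this tuple on an elliptic curve.

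The equivalences come from flops over an Artinian base. The converse uses a $q$-difference operator on Hochschild cohomology with coefficients in a generic line bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Y$ be a projective scheme over a field $k$, and consider its set of \emph{Fourier--Mukai partners}
\[
\FM(Y)=\{\,Y' \text{ projective over } k \mid \Db(Y')\simeq \Db(Y)\,\}/\cong .
\]
Kawamata \cite{Kaw} conjectured that $\FM(Y)$ is finite when $Y$ is a smooth complex variety. This holds for curves, surfaces \cite{BM,Kaw} and abelian varieties \cite{Or02}, and the set is always countable in the smooth case \cite{AT}. Lesieutre \cite{Les} disproved the conjecture in dimension three.

In dimension one, much more than finiteness is known for large classes of singular schemes. There are reconstruction theorems for Gorenstein curves with ample or anti-ample dualizing sheaf \cite{Bal}, for reduced curves of genus one with trivial dualizing sheaf \cite{LM}, and for integral curves \cite{Spe}. This leaves the one-dimensional finiteness problem: is an arbitrary projective curve determined by its derived category up to finitely many possibilities? We show that the answer is no.

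Let $q\in k^\times$ and $A=k[u,v]/(u^2,v^2)$. For an integer $m$, set
\[
U_1=\Spec \frac{A[x_1,y_1]}{(x_1y_1-u-v)},\qquad
U_2=\Spec \frac{A[x_2,y_2]}{(x_2y_2-q^{-m}u-q^mv)}.
\]
Let $C_m$ be the scheme obtained by gluing $U_1$ and $U_2$ along the two isomorphisms
\begin{align*}
A[y_1^{\pm1}]&\to A[x_2^{\pm1}], & (y_1,u,v)&\mapsto (x_2^{-1},u,v),\\
A[x_1^{\pm1}]&\to A[y_2^{\pm1}], & (x_1,u,v)&\mapsto (y_2^{-1},q^{-1}u,qv).
\end{align*}

\begin{theorem}[\S\ref{subsec:main}]\label{thm:main}
Suppose that $q$ is not a root of unity, for example $k=\mathbb{Q}$ and $q=2$.
\begin{enumerate}
\item Each $C_m$ is a connected projective curve. It is a local complete intersection with $\omega_{C_m}\cong\sO_{C_m}$, and its reduction consists of two projective lines meeting in two nodes.
\item The curves $C_m$ are all Fourier--Mukai partners of one another.
\item The curves $C_m$ with $m\geq1$ are pairwise non-isomorphic, even over $\bar k$.
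\end{enumerate}
In particular, $\FM(C_1)$ is infinite.
\end{theorem}

The dimension is the smallest possible, since derived equivalent commutative Artinian algebras are isomorphic. To our knowledge, no example of dimension one was previously known.

\subsection{A derived Torelli theorem}
Assume that $k$ is algebraically closed and that $q$ is not a root of unity, and put $Q=q^2$. The same gluing can be carried out with $n\geq2$ charts $x_iy_i=u+\lambda_iv$. It yields a curve $C_\lambda$ for every $\lambda\in(k^\times)^n$. We extend $\lambda$ to a sequence indexed by $\ZZ$ through $\lambda_{i+n}=Q\lambda_i$.

\begin{theorem}[Proposition \ref{prop:iso} and Theorem \ref{thm:torelli}]\label{thm:intro-torelli}
Let $\lambda,\lambda'\in(k^\times)^n$.
\begin{enumerate}
\item $C_\lambda\cong C_{\lambda'}$ if and only if there are $c\in k^\times$, $\epsilon=\pm1$ and $j\in\ZZ$ with
\[
\lambda'_{\epsilon i+j}=c\,\lambda_i^{\epsilon}\qquad(i\in\ZZ).
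\]
\item $\Db(C_\lambda)\simeq\Db(C_{\lambda'})$ if and only if there are $c\in k^\times$, $\epsilon=\pm1$ and a permutation $w\in\mathfrak S_n$ with
\[
\lambda'_{w(i)}\in c\,\lambda_i^{\epsilon}\,Q^{\ZZ}\qquad(1\leq i\leq n).
\]
\end{enumerate}
\end{theorem}

Three consequences can be read off directly.
\begin{enumerate}
\item \emph{Density.} An isomorphism class in $(k^\times)^n$ consists of at most $2n$ orbits of the diagonal $k^\times$, so the family has $n-1$ moduli. Every derived equivalence class is Zariski dense. Hence no nonconstant rational function of $\lambda$ is a derived invariant.
\item \emph{The case $k=\mathbb{C}$, $|q|\neq1$.} The derived equivalence classes in the family correspond to effective divisors of degree $n$ on the elliptic curve $\mathbb{C}^\times/Q^\ZZ$, up to translation and sign.
\item \emph{The case $k=\mathbb{C}$, $|q|=1$.} Every $\lambda$ is a limit of parameters of partners of $C_\lambda$ that are not isomorphic to $C_\lambda$.
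\end{enumerate}

We do not determine whether $C_\lambda$ has partners outside this family. The finiteness problem also remains open over fields algebraic over a finite field, where our construction only gives arbitrarily many partners as the field grows (Remark \ref{rmk:variants}).

\subsection{Flops and monodromy}
The proofs have two ingredients.
\begin{enumerate}
\item A chain of lines over an Artinian ring $A$ has a smoothing parameter $t_i\in A$ at each node. Exchanging two adjacent parameters is a flop, which preserves the derived category (\S\ref{sec:flop}). We close the chain into a cycle by an automorphism $\sigma$ of $A$. A parameter that is flopped once around the cycle returns as $\sigma(t_i)$, while the others are unchanged.
\item The cycle carries a $\Gm$-family of line bundles, which every equivalence between the curves $C_\lambda$ must preserve up to inversion. Hochschild cohomology with coefficients in its generic member gives a $Q$-difference module, and this module detects the $\lambda_i$ modulo $Q^\ZZ$ (\S\ref{sec:torelli}).
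\end{enumerate}

\subsection{Related works}
The strategy of producing infinitely many partners from an infinite Weyl group orbit of flops is due to Lesieutre \cite{Les}, who used Cremona transformations on blowups of $\PP^3$ at eight points. Here only two curves are flopped, alternately, and the parameter that moves lies in the nilpotent structure.

For $\sigma=\mathrm{id}$, our curves are Artinian base changes of the Tate curve \cite{DR} in its $n$-parameter form \cite{LP}. Flops permuting smoothing parameters are familiar from deformations of type $A$ surface singularities; see \cite{DS}.

Our local flop is a base change of the Atiyah flop, whose derived equivalence goes back to Bondal--Orlov \cite{BO}. It is also the rank zero case of the projectivization formula of Jiang--Leung \cite{JL} and Jiang \cite{Jia}. Since we have to glue it into a non-reduced curve, we give a direct proof, using Van den Bergh's tilting bundle \cite{VdB} and the window argument of \cite{Seg}.

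The fact that small deformations of the identity functor are standard, used in Proposition \ref{prop:eta}, follows an idea of Rouquier \cite{Rou}. The relation between $q$-difference modules and elliptic curves is classical; see \cite{BG}.

\subsection{Notations and conventions}
\begin{itemize}
\item \textbf{Curves.} A projective curve is a projective $k$-scheme of pure dimension one, not necessarily reduced. Morphisms and equivalences are $k$-linear.
\item \textbf{Categories.} We regard $\Dqc$, $\Db$ and $\Perf$ as stable $\infty$-categories. Pullbacks, pushforwards and tensor products of complexes are derived.
\item \textbf{Kernels.} Colimit-preserving functors $\Dqc(Y)\to\Dqc(Y')$ correspond to kernels in $\Dqc(Y\times Y')$, and composition corresponds to convolution \cite{Toe}.
\item \textbf{Coherence.} Let $Y$ be projective and $R$ a Noetherian $k$-algebra. Then $\sF\in\Dqc(Y_R)$ is bounded coherent if and only if $\RG(P\otimes\sF)\in\Db(R)$ for all $P\in\Perf(Y)$. For the ``if'' direction, push forward to a projective space and apply Beilinson's resolution of the diagonal. Thus an equivalence $\Dqc(Y)\simeq\Dqc(Y')$ preserves $\Db$, also after base change to $R$.
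\item \textbf{Partners.} Conversely, an exact equivalence of the triangulated categories $\Db$ preserves perfect complexes, which are the homologically finite objects \cite{Or06}. As $\Perf$ has a unique enhancement \cite{LO}, the categories $\Dqc$ are then equivalent. We may therefore use $\Dqc$ to test for partners.
\end{itemize}

\section{Twisted Tate curves}\label{sec:tate}

In this section and the next, $A$ is any Artinian local $k$-algebra with maximal ideal $\fm$ and residue field $k$, and $\sigma$ is an automorphism of $A$.

\subsection{Construction and first properties}

\begin{construction}\label{con:tate}
Let $n\geq1$ and $t_1,\dots,t_n\in\fm$. Extend these to a sequence $t=(t_i)_{i\in\ZZ}$ by $t_{i+n}=\sigma(t_i)$, and put
\[
R_i=A[x_i,y_i]/(x_iy_i-t_i),\qquad U_i=\Spec R_i.
\]
The $A$-module $R_i$ is free with basis $1,x_i^j,y_i^j$ for $j\geq1$. Since $t_i$ is nilpotent, the open subsets $D(x_i)=\Spec A[x_i^{\pm1}]$ and $D(y_i)=\Spec A[y_i^{\pm1}]$ are disjoint. Glue $D(y_i)$ to $D(x_{i+1})$ over $A$ by $y_ix_{i+1}=1$. The result is a flat $A$-scheme $X(t)$, whose reduction is an infinite chain of projective lines with one node $p_i$ in each $U_i$.

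Let $\tau$ be the automorphism of $X(t)$ given by
\[
\tau^*x_i=x_{i+n},\qquad \tau^*y_i=y_{i+n},\qquad \tau^*a=\sigma(a)\quad(a\in A).
\]
The \emph{twisted Tate curve} is the quotient
\[
C(t)=C(t_1,\dots,t_n):=X(t)/\tau^{\ZZ}.
\]
For $n\geq2$, the translates of each $U_i$ are disjoint. So $C(t)$ is a scheme covered by the open subsets $U_1,\dots,U_n$. Its reduction is a cycle of $n$ lines. Hence it is proper of dimension one, and therefore projective. For $n=1$, we take the quotient of the projective curve $X(t)/\tau^{2\ZZ}$ by the free involution $\tau$. In all cases $X(t)\to C(t)$ is an \'etale $\ZZ$-torsor.
\end{construction}

\begin{lemma}\label{lem:basic}
Let $n\geq2$.
\begin{enumerate}
\item \textbf{(Singularities)} $C(t)$ is a connected Cohen--Macaulay curve. If $A$ is a complete intersection, then $C(t)$ is a local complete intersection.
\item \textbf{(Dualizing sheaf)} If the $A$-module $\omega_A=\Hom_k(A,k)$ has a $\sigma$-invariant generator, then $\omega_{C(t)}\cong\sO_{C(t)}$.
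\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is visible on the charts. For (2), write $X=X(t)$, so that $\omega_{X/k}=\omega_{X/A}\otimes_A\omega_A$. On $U_i$, the sheaf $\omega_{X/A}$ has a generator that restricts to $dy_i/y_i$ on $D(y_i)$ and to $-dx_i/x_i$ on $D(x_i)$. These glue to a $\tau$-invariant trivialization. Its product with the generator of $\omega_A$ descends to $C(t)$.
\end{proof}

\subsection{An isomorphism invariant}
Put $V=\fm/\fm^2$. If no $t_i$ lies in $\fm^2$, let $\ell_i\subset V$ be the line spanned by $t_i$.

\begin{proposition}\label{prop:lines}
Let $n\geq2$, and let $t,t'$ be sequences as above with no term in $\fm^2$. If $C(t)\cong C(t')$, there are $g\in\mathrm{GL}(V)$, $\epsilon=\pm1$ and $j\in\ZZ$ such that $g(\ell_i)=\ell'_{\epsilon i+j}$ for all $i\in\ZZ$.
\end{proposition}

\begin{proof}
Let $\sI$ be the nilradical of $\sO_{C(t)}$ and $\sN=\sI/\sI^2$. By flatness, the pullback of $\sN$ to $X(t)_{\red}$ is $V\otimes\sO$. So $\sN$ restricts to a trivial bundle on each component of $C(t)_{\red}$. The global sections of this restriction identify the fibers at the two nodes of the component. On $X(t)$, this identification is the identity of $V$.

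At a node $p$, consider the kernel of the natural map $\sN\otimes k(p)\to\fm_p/\fm_p^2$ to the cotangent space of $C(t)$. At $p_i$ this map is
\[
V\to (V/\ell_i)\oplus kx_i\oplus ky_i,
\]
so its kernel is $\ell_i$.

Now choose a node and an orientation of the cycle. Walk around the cycle indefinitely in both directions, and transport the kernel at each node visited back to the starting fiber. This gives a sequence of lines that depends only on the scheme $C(t)$ and the two choices. It is the sequence $(\ell_i)$, shifted and possibly reversed.
\end{proof}

\section{Flops of twisted Tate curves}\label{sec:flop}

We show that exchanging adjacent smoothing parameters preserves the derived category. We first compute on two adjacent charts and then glue.

\subsection{The local model}
For $a,b\in\fm$, consider the graded ring
\[
S=A[\alpha,\gamma]/(\alpha\gamma-a)\ \otimes_A\ A[\beta,\delta]/(\beta\delta-b),
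\]
where $\alpha,\beta$ have weight $1$ and $\gamma,\delta$ have weight $-1$. With $x=\beta\gamma$ and $y=\alpha\delta$, we have $S_0=A[x,y]/(xy-ab)$. Define
\[
Y_+=\big(D(\alpha)\cup D(\beta)\big)/\Gm,\qquad
Y_-=\big(D(\gamma)\cup D(\delta)\big)/\Gm,
\]
and let $\sO(m)$ be the line bundle associated with $S(m)$ on either scheme. The coordinate rings of the charts are
\begin{align*}
S[\beta^{-1}]_0&=A[x,\tfrac{\alpha}{\beta}]/(x\cdot\tfrac{\alpha}{\beta}-a),&
S[\alpha^{-1}]_0&=A[\tfrac{\beta}{\alpha},y]/(\tfrac{\beta}{\alpha}\cdot y-b),\\
S[\gamma^{-1}]_0&=A[x,\tfrac{\delta}{\gamma}]/(x\cdot\tfrac{\delta}{\gamma}-b),&
S[\delta^{-1}]_0&=A[\tfrac{\gamma}{\delta},y]/(\tfrac{\gamma}{\delta}\cdot y-a).
\end{align*}
Thus $Y_+$ is the union $U_i\cup U_{i+1}\subset X(t)$ for $(t_i,t_{i+1})=(a,b)$, and $Y_-$ is the same union for $(t_i,t_{i+1})=(b,a)$. In both cases $x=x_i$ and $y=y_{i+1}$.

The coordinates $[\alpha:\beta]$ and $[\delta:\gamma]$ embed $Y_\pm$ as closed subschemes of $\PP^1_{S_0}$, so $\sO(\pm1)$ is ample on $Y_\pm$. The maps $Y_\pm\to\Spec S_0$ are isomorphisms over $D(x)$ and $D(y)$. We trivialize $\sO(1)$ by $\beta$ over $D(x)$ and by $\alpha$ over $D(y)$.

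\begin{remark}
The schemes $Y_\pm$ are the projectivized cokernels of the matrix $\left(\begin{smallmatrix}x&-a\\-b&y\end{smallmatrix}\right)$ and its transpose on $\mathbb{A}^2_A$. This is the form in which the flop appears in \cite{JL,Jia}.
\end{remark}

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item \textbf{(Cohomology)} For $|m|\leq1$, the natural maps $S_m\to\RG(Y_\pm,\sO(m))$ are equivalences.
\item \textbf{(Generation)} If $\sF\in\Dqc(Y_\pm)$ and $\RG(\sF)=\RG(\sF(-1))=0$, then $\sF=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fiber of $S_m\to\RG(Y_+,\sO(m))$ is the weight $m$ part of the extended \v{C}ech complex
\[
\big[A[\alpha,\gamma]/(\alpha\gamma-a)\to A[\alpha^{\pm1}]\big]\otimes_A
\big[A[\beta,\delta]/(\beta\delta-b)\to A[\beta^{\pm1}]\big].
\]
The differential of each factor is an isomorphism in weights $\geq0$. If $m_1+m_2\geq-1$, then one of $m_1,m_2$ is nonnegative. So the tensor product is acyclic in weights $m\geq-1$. By symmetry, the corresponding complex for $Y_-$ is acyclic in weights $m\leq1$. This proves (1).

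The Koszul sequence of $(\alpha,\beta)$, respectively $(\gamma,\delta)$, relates any three consecutive twists. Under the hypothesis of (2), it gives $\RG(\sF(m))=0$ for all $m$. Since $\sO(\pm1)$ is ample, $\sF=0$.
\end{proof}

\subsection{The derived equivalences}

\begin{theorem}\label{thm:flop}
Let $n\geq2$, $w\in\mathfrak S_n$ and $m_1,\dots,m_n\in\ZZ$. Then
\[
\Dqc\big(C(t_1,\dots,t_n)\big)\simeq
\Dqc\big(C(\sigma^{m_1}t_{w(1)},\dots,\sigma^{m_n}t_{w(n)})\big).
\]
\end{theorem}

\begin{proof}
Shifting the indices gives $C(t_1,\dots,t_n)\cong C(t_2,\dots,t_n,\sigma t_1)$. This shift and the adjacent transpositions generate $\ZZ^n\rtimes\mathfrak S_n$. It therefore suffices to fix $i$ and compare $t^+=t$ with the sequence $t^-$ obtained by exchanging $t_j$ and $t_{j+1}$ for all $j\equiv i\pmod n$.

Let $\bar t$ be the sequence obtained by replacing each of these pairs with its product. It has period $n-1$ up to $\sigma$. For $j\equiv i$, identify $U_j\cup U_{j+1}\subset X(t^\pm)$ with the scheme $Y_\pm$ for $(a,b)=(t_j,t_{j+1})$. The maps $Y_\pm\to\Spec S_0$, together with the identity on the remaining charts, glue to $\tau$-equivariant maps $X(t^\pm)\to X(\bar t)$. These are the base changes of the induced maps
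\[
C(t^+)\xrightarrow{\ f_+\ }B:=C(\bar t)\xleftarrow{\ f_-\ }C(t^-).
\]

Glue $\sO(1)$ on the copies of $Y_\pm$ and $\sO$ on the remaining charts, using the trivializations fixed above. The resulting line bundle is $\tau$-equivariant, so it descends to a line bundle $\sL_\pm$ on $C(t^\pm)$. Put
\[
\sT_\pm=\sO\oplus\sL_\pm,\qquad \sA_\pm=f_{\pm*}(\sT_\pm^\vee\otimes\sT_\pm).
\]
By flat base change and Lemma \ref{lem:local}(1), $\sA_\pm$ is an ordinary sheaf of algebras. On the two kinds of charts of $X(\bar t)$, its pullback is given by
\[
\begin{pmatrix}S_0&S_{-1}\\ S_1&S_0\end{pmatrix}
\qquad\text{and}\qquad \mathrm{Mat}_2(\sO).
\]
These algebras, their gluing maps and the action of $\tau$ do not depend on the sign. By \'etale descent, $\sA_+\cong\sA_-$.

The functor $G_\pm=f_{\pm*}(\sT_\pm^\vee\otimes-)$ preserves colimits and has the left adjoint $\sT_\pm\otimes f_\pm^*(-)$. It is conservative: this can be checked on the charts of $X(\bar t)$, where it is either trivial or Lemma \ref{lem:local}(2). By the projection formula, the adjunction is $\Dqc(B)$-linear and its monad is tensoring with $\sA_\pm$. The Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{HA} now identifies $\Dqc(C(t^\pm))$ with the category of $\sA_\pm$-modules in $\Dqc(B)$. The two categories are therefore equivalent.
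\end{proof}

\section{Curves with infinitely many partners}\label{sec:partners}

From now on $n\geq2$, the element $q\in k^\times$ is not a root of unity, $Q=q^2$, and
\[
A=k[u,v]/(u^2,v^2),\qquad \sigma(u)=q^{-1}u,\quad\sigma(v)=qv.
\]
For $\lambda\in(k^\times)^n$, we write $C_\lambda=C(u+\lambda_1v,\dots,u+\lambda_nv)$. With the convention $\lambda_{i+n}=Q\lambda_i$, the line $\ell_i$ is spanned by $u+\lambda_iv$ for every $i\in\ZZ$.

\subsection{Isomorphism classes}

\begin{proposition}\label{prop:iso}
Assume that $k$ is algebraically closed.
\begin{enumerate}
\item \textbf{(Rescaling)} For $c_i\in k^\times$, we have $C(c_1t_1,\dots,c_nt_n)\cong C(t_1,\dots,t_n)$.
\item \textbf{(Classification)} $C_\lambda\cong C_{\lambda'}$ if and only if there are $c\in k^\times$, $\epsilon=\pm1$ and $j\in\ZZ$ with $\lambda'_{\epsilon i+j}=c\lambda_i^\epsilon$ for all $i$.
\end{enumerate}
\end{proposition}

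\begin{proof}
An automorphism $h$ of $A$ commuting with $\sigma$ gives $C(t)\cong C(ht)$. Scaling $u$ and $v$ by a common factor reduces (1) to the case $c_1\cdots c_n=1$. Then $c_i=d_i/d_{i-1}$ for an $n$-periodic sequence $(d_i)$ in $k^\times$. The new coordinates $d_{i-1}^{-1}x_i$ and $d_iy_i$ give the isomorphism.

For the ``if'' part of (2), the automorphism $(u,v)\mapsto(u,cv)$ accounts for $c$, and shifting indices accounts for $j$. Let $\iota$ exchange $u$ and $v$, so that $\iota\sigma=\sigma^{-1}\iota$. Applying $\iota$ and reversing the chain identifies $C(t)$ with $C(\iota t_n,\dots,\iota t_1)$. By (1), we obtain an isomorphism
\begin{equation}\label{eq:reflect}
C_{(\lambda_1,\dots,\lambda_n)}\cong C_{(\lambda_n^{-1},\dots,\lambda_1^{-1})},
\end{equation}
whose lift to the chains exchanges $\tau$ and $\tau^{-1}$. This accounts for $\epsilon$.

Conversely, Proposition \ref{prop:lines} gives a M\"obius transformation $g$ with $g(\lambda_i)=\lambda'_{\epsilon i+j}$. The identity $g(Qz)=Q^\epsilon g(z)$ holds for all $z=\lambda_i$. These include three distinct points, so it holds identically. Hence $g$ preserves $\{0,\infty\}$. As $Q\neq Q^{-1}$, it follows that $g(z)=cz^\epsilon$.
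\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:main}
The curve $C_m$ of the introduction is $C(u+v,\sigma^m(u+v))$. The algebra $A$ is a complete intersection, and the functional that takes the coefficient of $uv$ is a $\sigma$-invariant generator of $\omega_A$. So (1) follows from Lemma \ref{lem:basic}. Part (2) is a case of Theorem \ref{thm:flop}.

For (3), we may assume $k=\bar k$, so that $C_m\cong C_{(1,Q^m)}$. By Proposition \ref{prop:iso}(2), the set of ratios $\{\lambda_{i+1}/\lambda_i\mid i\in\ZZ\}$ is an isomorphism invariant of $C_\lambda$. For $C_m$ this set is $\{Q^m,Q^{1-m}\}$. Since $Q$ has infinite order, these sets are distinct for $m\geq1$. \qed

\begin{remark}\label{rmk:variants}
\begin{enumerate}
\item The same proof works with $A=k[u,v]/(u,v)^2$. It gives Cohen--Macaulay curves of multiplicity three along each component, instead of four, with infinitely many partners.
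\item Proposition \ref{prop:iso} only uses $Q^2\neq1$. If $Q$ has finite order $N\geq3$, the curves $C_m$ with $1\leq m\leq N/2$ are still pairwise non-isomorphic partners. So over $\overline{\mathbb{F}}_p$, the number of partners is not bounded in terms of the reduced curve and the multiplicities.
\end{enumerate}
\end{remark}

\section{The derived Torelli theorem}\label{sec:torelli}

In this section $k$ is algebraically closed, $C=C_\lambda$ and $C'=C_{\lambda'}$. We show that the equivalences and isomorphisms found above account for all partners within the family.

\subsection{Monodromy line bundles}
For a field $K\supset k$ and $s\in K^\times$, let $\eta_s$ be the line bundle on $C_K$ whose local sections are the functions $f$ on the chain with $\tau^*f=sf$. The same formula defines a line bundle $\eta$ on $C\times\Gm$. We use the same notation on $C'$.

The restriction of $\eta_s$ to the reduced cycle has degree zero on each component. It is trivial for $s=1$ and has no cohomology otherwise. The basis $1,u,v,uv$ of $A$ gives a filtration of $\eta_s$ whose graded pieces are the restrictions of $\eta_s,\eta_{qs},\eta_{s/q},\eta_s$ to this cycle. Therefore
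\begin{equation}\label{eq:coh}
\RG(\eta_s)=0\ \text{ for } s\notin\{1,q,q^{-1}\},\qquad
H^0(\eta_q)=Kv,\qquad H^0(\eta_{q^{-1}})=Ku.
\end{equation}

Let $\Phi\colon\Dqc(C)\to\Dqc(C')$ be an equivalence. Conjugation by $\Phi$ gives an equivalence
\[
\Phi^\sharp\colon\Dqc(C\times C)\to\Dqc(C'\times C')
\]
that respects convolution and sends $\sO_\Delta$ to $\sO_\Delta$. We also write $\Phi^\sharp$ for its base changes.

\begin{proposition}\label{prop:eta}
On $C'\times C'\times\Gm$, we have $\Phi^\sharp(\Delta_*\eta)\simeq\Delta_*\eta^{e}$ for some $e=\pm1$.
\end{proposition}

\begin{proof}
The complex $\sK=\Phi^\sharp(\Delta_*\eta)$ is bounded coherent. Its fibers satisfy $\sK_1\simeq\sO_\Delta$ and $\sK_s*\sK_{s'}\simeq\sK_{ss'}$.

\emph{Step 1: $\sK$ is a line bundle on a graph.} Call $s\in k^\times$ standard if $\sK_s$ is a line bundle on the graph of a morphism $C'\to C'$. Suppose $s_0$ is standard, and let $p$ be the projection to $C'\times\Gm$ that forgets the second factor.

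Over a neighborhood of $s_0$ in $\Gm$, the map $p$ is finite on the support of $\sK$, by properness. After shrinking, $p_*\sK$ is a line bundle, by Nakayama's lemma. So $\sK$ is a sheaf there. If $Z$ is its scheme-theoretic support, then $p_*\sO_Z$ embeds in the endomorphism algebra of the line bundle $p_*\sK$. Hence $p|_Z$ is an isomorphism, and $\sK$ is a line bundle on a graph near $s_0$.

The standard points thus form a nonempty open subset of $k^\times$ that is closed under multiplication. It must be all of $k^\times$. So $\sK$ is a line bundle $\sL$ on the graph of a morphism $C'\times\Gm\to C'$. The relations $\sK_s*\sK_{s'}\simeq\sK_{ss'}$ show that this morphism is an action of $\Gm$.

\emph{Step 2: the action is trivial near some generic point.} Since $\Gm$ is connected, it preserves each component and each node of $C'$. Applying $\Phi^\sharp$ to $v$ and $u$ gives morphisms
\[
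\theta_1\colon\sO_\Delta\to\sK_q,\qquad \theta_2\colon\sO_\Delta\to\sK_{q^{-1}}
\]
with $\theta_1*\theta_1=0$, $\theta_2*\theta_2=0$ and $\theta_1*\theta_2\neq0$. As $C'$ is Cohen--Macaulay, $\theta_1*\theta_2$ is nonzero at some generic point. The local ring there is $\Lambda=k(y_i)\otimes A$ for some $i$. Let $\fn$ be its maximal ideal, let $g$ be its automorphism induced by $q\in\Gm$, and let $J$ be the ideal generated by all $g(f)-f$.

At this point, $\sK_{q^{\pm1}}$ is the bimodule $\Lambda$ with one of its actions twisted by $g^{\pm1}$. So $\theta_1,\theta_2$ are given by elements $w_1,w_2\in\Lambda$ with $Jw_1=Jw_2=0$. The convolution $\theta_1*\theta_2$ is given, up to a unit, by $w_1g(w_2)=w_1w_2$. Treating the other two convolutions in the same way, we get
\[
w_1^2=w_2^2=0,\qquad w_1w_2\neq0.
\]
Since $\fn^3=0$, the elements $w_1,w_2$ form a basis of $\fn/\fn^2$. Hence $J\subset\Ann(\fn)=\fn^2$. It follows that $g$ is the identity on $\fn^2$, and so $(g-1)^2=0$.

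On the subring $A[y_i^{\pm1}]$, which is the coordinate ring of an invariant affine open subset, $g$ is diagonalizable. So it is the identity there. As $q$ has infinite order, $\Gm$ acts trivially on $D(y_i)$.

\emph{Step 3: the action is trivial.} The ring $R_i$ is graded by the action. Let $I=\fm R_i$ be its nilradical. The action on the vector bundle $I/I^2$ is trivial along the $y_i$-branch. It is therefore trivial on the fiber $V$ at the node $p_i$.

The classes of $x_i,y_i$ in $R_i/I$ are homogeneous, and the latter has weight zero. Choose homogeneous lifts $\tilde x,\tilde y\in R_i$. Then $\tilde x\tilde y\equiv x_iy_i$ modulo $\fm_{p_i}I$. So $\tilde x\tilde y$ lies in $I$, and its image in $V$ is the nonzero smoothing parameter. This forces $\tilde x$ to have weight zero.

Thus $\Gm$ acts trivially on the cotangent space at $p_i$, and hence on the local ring. It then acts trivially on $R_i$, which embeds in the local ring. In particular, it acts trivially on $D(x_i)=D(y_{i-1})$. Continuing around the cycle, we find that $\sK\simeq\Delta_*\sL$.

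\emph{Step 4: identification of $\sL$.} Since $\sL_1$ is trivial, the restriction of $\sL$ to $C'_{\red}\times\Gm$ has degree zero on the components. It is therefore determined by its monodromy, which is a unit of $k[s^{\pm1}]$ with value $1$ at $s=1$. So it agrees with the restriction of $\eta^e$ for some $e\in\ZZ$.

Let $\sI$ be the nilradical of $\sO_{C'}$. The bundle $\sI/\sI^2$ has no cohomology, and $\sI^2\cong\sO_{C'_{\red}}$. Global units lift from $C'_{\red}\times\Gm$ to $C'\times\Gm$. Hence
\[
\ker\big(\Pic(C'\times\Gm)\to\Pic(C'_{\red}\times\Gm)\big)
= H^1(\sI^2)\otimes k[s^{\pm1}]\cong k[s^{\pm1}],
\]
compatibly with specialization. The class $h$ of $\sL\otimes\eta^{-e}$ in this group satisfies $h(ss')=h(s)+h(s')$. The only such Laurent polynomial is zero, so $\sL\cong\eta^e$.

Finally, $e\neq0$ because $\sK_q\not\simeq\sK_1$. The morphism $\theta_1$ is a nonzero section of $\eta_{q^e}$, so \eqref{eq:coh} gives $e=\pm1$.
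\end{proof}

\subsection{Hochschild cohomology with coefficients}
For a field $K\supset k$ and $s\in K^\times\setminus q^\ZZ$, put
\[
H(s)=\Ext^1_{(C\times C)_K}(\sO_\Delta,\Delta_*\eta_s).
\]
Multiplication on coefficients gives maps $u\colon H(s)\to H(s/q)$ and $v\colon H(s)\to H(qs)$.

\begin{proposition}\label{prop:HH}
There are isomorphisms
\[
H(s)\cong\bigoplus_{i=1}^n\Ann_{A_K}(t_i),\qquad t_i=u+\lambda_iv,
\]
compatible with $k$-automorphisms of $K$, under which $u$ and $v$ act by multiplication on each summand.
\end{proposition}

\begin{proof}
The local Ext sheaves in degrees $0$ and $1$ are $\eta_s$ and the sheaf of derivations $\sO_{C_K}\to\eta_s$. By \eqref{eq:coh}, $H(s)$ is the space of global derivations of this kind. These are the $K$-derivations $\partial$ of the structure sheaf of the chain that satisfy $\tau^*\partial=s\,\partial\tau^*$. Such a derivation is $A_K$-linear, because
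\[
\partial u\in H^0(\eta_{s/q})=0,\qquad \partial v\in H^0(\eta_{qs})=0.
\]

Give $y_i$ weight $1$, $x_i$ weight $-1$ and $A_K$ weight $0$. The gluing respects weights, so each weight component $\partial_d$ of $\partial$ is a global $A_K$-linear derivation. For $d\geq1$, write $\partial_dy_i=c_iy_i^{d+1}$ with $c_i\in A_K$. The relation $x_iy_i=t_i$ gives $\partial_dx_i=-c_it_iy_i^{d-1}$. On $U_i\cap U_{i+1}$ we have $x_{i+1}=y_i^{-1}$ and $y_{i+1}=t_{i+1}y_i$. Comparing the two expressions for $\partial_dx_{i+1}$ yields
\[
c_i=t_{i+1}^d\,c_{i+1}\qquad(i\in\ZZ).
\]
As $\fm$ is nilpotent, all $c_i$ vanish. Thus $\partial_d=0$ for $d\geq1$, and symmetrically for $d\leq-1$.

We are left with $\partial y_i=c_iy_i$ and $\partial x_i=-c_{i-1}x_i$. The conditions on the $c_i\in A_K$ are
\[
(c_i-c_{i-1})t_i=0,\qquad \sigma(c_i)=s\,c_{i+n}.
\]
Send $\partial$ to the tuple of differences $b_i=c_i-c_{i-1}$, for $1\leq i\leq n$. Any tuple with $b_i\in\Ann(t_i)$ comes from exactly one sequence $(c_i)$. Indeed, the equation $(s^{-1}\sigma-1)c_0=b_1+\dots+b_n$ has a unique solution, since $s$ is not an eigenvalue of $\sigma$. The stated compatibilities follow from the formula for $b_i$.
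\end{proof}

\subsection{Recovering the parameters}

\begin{theorem}\label{thm:torelli}
The curves $C_\lambda$ and $C_{\lambda'}$ are Fourier--Mukai partners if and only if there are $c\in k^\times$, $\epsilon=\pm1$ and $w\in\mathfrak S_n$ such that $\lambda'_{w(i)}\in c\lambda_i^\epsilon Q^\ZZ$ for $1\leq i\leq n$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:flop} and Proposition \ref{prop:iso}.

Conversely, let $\Phi$ be an equivalence. The isomorphism \eqref{eq:reflect} exchanges $\eta$ and $\eta^{-1}$. Applying it to $C'$ if necessary, we may assume $e=1$ in Proposition \ref{prop:eta}.

Let $K=k(s)$, and let $\rho$ be the automorphism of $K$ with $\rho(s)=qs$. It induces semilinear bijections $\rho\colon H(q^js)\to H(q^{j+1}s)$. The $i$th summand in Proposition \ref{prop:HH} has the basis $e_i=u-\lambda_iv$ and $z_i=uv$, with
\[
ue_i=-\lambda_iz_i,\qquad ve_i=z_i,\qquad uz_i=vz_i=0.
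\]
So the operators $\rho u$ and $\rho^{-1}v$ on $H(s)$ have the same kernel $Z=\bigoplus Kz_i$. Both induce bijections $H(s)/Z\to Z$. We obtain a $\rho^2$-semilinear operator on $H(s)/Z$:
\begin{equation}\label{eq:Theta}
\Theta=(\rho^{-1}v)^{-1}\circ(\rho u),\qquad
\Theta\big(f(s)e_i\big)=-\lambda_if(Qs)\,e_i.
\end{equation}
Define $H'$, $Z'$, $e_i'$ and $\Theta'$ in the same way for $C'$.

Choose an isomorphism $\Phi^\sharp(\Delta_*\eta_s)\simeq\Delta_*\eta_s$ over $K$, and use its conjugate under $\rho^j$ for $\eta_{q^js}$. Since $\Phi$ is defined over $k$, the resulting $K$-linear isomorphisms $\varphi\colon H(q^js)\to H'(q^js)$ commute with $\rho$.

By \eqref{eq:coh}, the spaces $\Hom(\Delta_*\eta_s,\Delta_*\eta_{q^{\pm1}s})$ are one-dimensional. So $\varphi$ commutes with $u$ and $v$ up to factors in $K^\times$. It therefore induces an isomorphism $\bar\varphi\colon H(s)/Z\to H'(s)/Z'$ with
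\[
\bar\varphi\,\Theta=\kappa(s)\,\Theta'\bar\varphi\qquad\text{for some }\kappa\in K^\times.
\]
Write $\bar\varphi(e_i)=\sum_jF_{ji}(s)e'_j$. By \eqref{eq:Theta},
\[
\lambda_iF_{ji}(s)=\kappa(s)\,\lambda'_j\,F_{ji}(Qs).
\]
The matrix $(F_{ji})$ is invertible, so there is a permutation $w$ with $F_{w(i)i}\neq0$ for all $i$. Let $m_i$ be the order of $F_{w(i)i}$ at $s=0$. The function $F_{w(i)i}(Qs)/F_{w(i)i}(s)$ takes the value $Q^{m_i}$ at $s=0$. Hence $\kappa$ is regular and nonzero there, and
\[
\lambda_i=\kappa(0)\,Q^{m_i}\,\lambda'_{w(i)}\qquad(1\leq i\leq n).\qedhere
\]
\end{proof}

\end{document}
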